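\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Y}{\mathbf{Y}^{>}}
\newcommand{\YR}{Y^{>}_{R}}
\newcommand{\Yk}{Y^{>}_{\kk}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LL}{\Lambda^{\mathrm{L}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

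\begin{document}
\title[Modular Yangians of all finite types]{Shuffle algebra realization for modular Yangians in all finite types and all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel and the image of the shuffle homomorphism of the positive Yangian for every simple Lie algebra and every characteristic $p>0$. This was known for classical types and $p>3$. If $p$ exceeds the lacing number, the kernel is generated by $p$-th powers of root vectors, and the image is the small Yangian. It is cut out by one $p$-wheel condition for each positive root, none of which can be omitted. More generally, wheels of length $p^n$ cut out the subalgebra generated by the divided powers of order less than $p^n$. For the remaining primes, the kernel and the image are expressed through type $A$.
\end{abstract}
\maketitle

\section{Introduction}

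The positive half of a quantum loop algebra or a Yangian has a model by symmetric rational functions, the Feigin--Odesskii shuffle algebra. In this model the Serre relations correspond to vanishing conditions, called wheel conditions. In characteristic zero, see \cite{NT21} for quantum loop algebras of finite type, and \cite{Tsy21,HT24,HT26} for Yangians of classical type and of type $G_2$.

In characteristic $p$ the Yangian acquires a large center \cite{BT18}, and the shuffle homomorphism is neither injective nor surjective. Chang, Hu and Hu \cite[Theorem 5.8]{CHH1} computed its kernel and image \emph{for classical types and $p>3$}. They proved that the $p$-th powers of the Lyndon root vectors generate the kernel, that the image is given by $p$-wheel conditions, and that this image is the small Yangian. Their sequels on the full Yangian \cite{CHH2} and on its Frobenius homomorphism \cite{CHH3} keep both hypotheses. Frobenius maps between shuffle algebras of quivers are studied by Yang--Zhao \cite{YZ26}. The prototype of a $p$-wheel condition is the rank one theorem of \cite{FJMMT03} at roots of unity.

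The proof in \cite{CHH1} uses the RTT presentation and specialization maps written down type by type. Here we give a uniform argument, remove both hypotheses, and extend the result to the analogues of the higher Frobenius kernels.

Let $\fg$ be any simple Lie algebra, $\ell\in\{1,2,3\}$ its lacing number, and $\kk$ a field of characteristic $p$. We study the homomorphism
\[
 \Psi_\kk\colon \Yk\longrightarrow W_\kk
\]
between the reductions modulo $p$ of the positive Yangian and of the shuffle algebra. For $p>\ell+1$, and in particular for $p>3$, we show that these are the algebras defined over $\kk$ by the Drinfeld relations and by the wheel conditions, as in \cite{CHH1}. For smaller $p$ the reductions have to be used, see Remark \ref{rem:naive}.

Suppose that $p>\ell$. This allows every prime in types $A,D,E$, every odd prime in types $B,C,F$, and $p\geq5$ in type $G_2$. We prove that
\[
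 \ker(\Psi_\kk)=\langle e_\beta(r)^p\mid \beta\in\Delta^+,\ r\in\NN\rangle .
\]
For $N=p^n$, let $\bar y^>_N$ be the subalgebra of the divided power Yangian over $\kk$ generated by the $e_{i,r}^{(m)}$ with $m<N$. Thus $\bar y^>_p$ is the small Yangian. We attach an $N$-wheel condition to each positive root, and denote by $\tilde W_N\subset W_\kk$ the subspace on which all of them hold. Theorem \ref{thm:main} gives isomorphisms
\[
 \Yk/\langle e_\beta(r)^p\rangle\ \cong\ \bar y^>_p\ \cong\ \tilde W_p=\operatorname{im}(\Psi_\kk),
 \qquad \bar y^>_N\ \cong\ \tilde W_N,
\]
and shows that every one of the conditions is needed. In simply laced types they are given by a closed formula (Corollary \ref{cor:ADE}). For $p\leq\ell$ the answer has a different form, and Theorem \ref{thm:small} determines the kernel and the image in those cases.

The main tool is a construction of integral specialization maps in all types, by successive residues at simple poles. Negu\c t--Tsymbaliuk \cite{NT24} proposed, for quantum loop algebras, that such maps are dual to the fused currents of \cite{DK00} and are governed by minimal pairs of roots. They constructed specialization maps in types $A,D,E$. We also use the duality of Feigin--Stoyanovsky \cite{FS94}, the pairing of Enriquez \cite{Enr00}, and the straightening of paths from \cite{BS12}.

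The sections have the following contents.
\begin{itemize}
\item Section \ref{sec:prelim} introduces the Yangian, the shuffle algebra and the root vectors.
\item Section \ref{sec:pbw} proves the PBW theorems over $\ZZ_{(p)}$ that we need.
\item Section \ref{sec:spec} constructs the specialization maps.
\item Section \ref{sec:main} computes the kernel and the image.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Simple Lie algebras}
Let $\fg$ have simple roots $\alpha_i$ $(i\in I)$, positive roots $\Delta^+$, highest root $\theta$ and Cartan matrix $c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We normalize the invariant form so that short roots have square length $2$. Put $d_\beta=(\beta,\beta)/2$, $d_i=d_{\alpha_i}$ and $\ell=\max_i d_i$. An element of $Q^+=\sum_i\NN\alpha_i$ is written $\delta=\sum_i\nu_{\delta,i}\alpha_i$, and $|\delta|=\sum_i\nu_{\delta,i}$.

Fix a Chevalley basis $\{X_{\pm\beta},H_i\}$, put $X_i=X_{\alpha_i}$, and let $\fn$ be the span of the $X_\beta$, $\beta\in\Delta^+$. If $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are roots, then $[X_\gamma,X_{\gamma'}]=C_{\gamma,\gamma'}X_{\gamma+\gamma'}$ with $1\leq|C_{\gamma,\gamma'}|\leq\ell$.

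Let $\kk$ be a field of characteristic $p$, let $R=\ZZ_{(p)}$, and let $N=p^n$ with $n\geq1$. \emph{Except in Subsection \ref{subsec:small}, we assume that $p>\ell$.} Then all $d_\beta$ and $C_{\gamma,\gamma'}$ are units of $R$. In particular, $X_\beta$ is a unit multiple of an iterated commutator of the $X_i$. We write $a^{(m)}=a^m/m!$.

\begin{Lemma}\label{lem:kostant}
The element $X_\beta^{(m)}$ lies in the $R$-algebra generated by the $X_i^{(k)}$ with $k\leq m$.
\end{Lemma}
\begin{proof}
We use induction on $m$ and then on $|\beta|$. Write a non-simple $\beta$ as a sum $\gamma+\gamma'$ of positive roots. Expand $X_{\gamma'}^{(m)}X_\gamma^{(m)}$ in Kostant's basis \cite[Section 26]{Hum72}, ordered with $\gamma$ before $\gamma'$. Only roots in $\NN\gamma+\NN\gamma'$ occur. The coefficient of $X_\beta^{(m)}$ is $C_{\gamma',\gamma}^m$, as one sees in the Heisenberg quotient spanned by $X_\gamma,X_{\gamma'},X_\beta$. Every other monomial is $X_\gamma^{(m)}X_{\gamma'}^{(m)}$ or has all exponents less than $m$.
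\end{proof}

An additive function $\vartheta\colon Q^+\to\mathbb R$ is called \emph{generic} if the $\vartheta(\alpha_i)$ are linearly independent over $\QQ$. Fix one, and define the \emph{slope} $\mu(\delta)=\vartheta(\delta)/|\delta|$. Only proportional weights have equal slopes. We order $\Delta^+$ by slope, and $\Delta^+\times\NN$ first by the root and then by decreasing second coordinate.

\subsection{Drinfeld presentation of the Yangian}
Choose $b_{ij}\in R$ with $b_{ij}+b_{ji}=(\alpha_i,\alpha_j)$, and with $b_{ij}=0$ when $c_{ij}=0$. Thus $b_{ii}=d_i$. For $K=\QQ$ or $\kk$, let $Y^>(K)$ be the $K$-algebra with generators $e_{i,r}$ $(i\in I,\ r\in\NN)$ and relations
\begin{gather}
 [e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=b_{ji}e_{i,r}e_{j,s}+b_{ij}e_{j,s}e_{i,r},\label{eq:rel1}\\
 \mathop{\mathrm{Sym}}_{r_1,\dots,r_{1-c_{ij}}}[e_{i,r_1},[\cdots,[e_{i,r_{1-c_{ij}}},e_{j,s}]\cdots]]=0\qquad(i\neq j).\label{eq:rel2}
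\end{gather}
The usual choice $b_{ij}=(\alpha_i,\alpha_j)/2$ is allowed for odd $p$. Since the Dynkin diagram is a tree, any two choices differ by shifts $u\mapsto u+s_i$, $s_i\in R$, in the series $e_i(u)=\sum_re_{i,r}u^{-r-1}$. In type $B$, our normalization differs from that of \cite{CHH1} by a rescaling of $u$.

The algebra $Y^>(K)$ is graded by $Q^+$ and has the \emph{loop filtration}, in which $e_{i,r}$ has degree $r$. In $Y^>(\QQ)$, induction on $r-s$ in \eqref{eq:rel1} gives
\begin{equation}\label{eq:samecolor}
 [e_{i,r},e_{i,s}]=d_i\sum_{k=s}^{r-1}e_{i,k}e_{i,r+s-1-k}\qquad(r\geq s).
\end{equation}

Let $\Y\subset Y^>(\QQ)$ be the $R$-subalgebra generated by all $e_{i,r}^{(m)}$, and let $\Y_N$ be generated by those with $m<N$. Then $\YR:=\Y_p$ is generated by the $e_{i,r}$. We put
\[
 \Yk=\YR\otimes_R\kk,\qquad \bar y^>_N=\operatorname{im}(\Y_N\otimes_R\kk\to\Y\otimes_R\kk).
\]
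Following \cite{CHH1}, we call $\bar y^>_p$ the \emph{small Yangian}.

\subsection{The shuffle algebra}
To $\delta\in Q^+$ we attach variables $x_{i,a}$, $1\leq a\leq\nu_{\delta,i}$, and call $i$ the color of $x_{i,a}$. Let $\Lambda_\delta$ be the ring of polynomials over $R$ that are symmetric in each color. For $K=R,\QQ$ or $\kk$, let $W(K)_\delta$ consist of the functions
\[
 F=\frac{f}{\prod_{i<j,\ c_{ij}<0}\prod_{a,b}(x_{i,a}-x_{j,b})},\qquad f\in\Lambda_\delta\otimes K,
\]
whose \emph{numerator} $f$ satisfies the \emph{wheel conditions}: whenever $c_{ij}<0$, it vanishes identically under the substitution
\begin{equation}\label{eq:wheel}
 x_{i,a}=x+(a-1)d_i\quad(1\leq a\leq1-c_{ij}),\qquad x_{j,1}=x-b_{ji}.
\end{equation}
Put $\zeta_{ij}(v)=1+b_{ij}/v$. For disjoint sets of variables $y,y'$, let $\zeta(y,y')$ be the product of the $\zeta_{ij}(x_{i,a}-x_{j,b})$ over $x_{i,a}\in y$ and $x_{j,b}\in y'$. Then $W(K)=\bigoplus_\delta W(K)_\delta$ is an algebra under
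\begin{equation}\label{eq:product}
 (F\star G)(x)=\sum_{x=y\sqcup y'}F(y)\,G(y')\,\zeta(y,y'),
\end{equation}
where $y$ has the weight of $F$. The assignment $e_{i,r}\mapsto x_{i,1}^r$ defines a homomorphism $\Psi\colon Y^>(\QQ)\to W(\QQ)$. These two facts involve only two colors at a time, and are contained in \cite{Tsy21,HT24}.

Put $\W=W(R)$ and $W_\kk=\W\otimes_R\kk$. The numerators of $\W_\delta$ form a saturated submodule of $\Lambda_\delta$, so $W_\kk\subset W(\kk)$. Reduction of $\Psi|_{\YR}$ gives $\Psi_\kk\colon\Yk\to W_\kk$.

Suppose the variables are divided into groups $x^1,\dots,x^s$ of weights $\delta_1,\dots,\delta_s$. For $\Lambda_{\delta_a}$-modules $M_a$, let $(\bigotimes_aM_a)_\loc$ be the localization at all polynomials $\prod_{x\in x^a,\,x'\in x^b}(x-x'+c)$ with $a\neq b$ and $c\in R$. A numerator satisfies \eqref{eq:wheel} in each group. Hence the algebra $A=\W$ satisfies
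\begin{equation}\label{eq:restrict}
 A_{\delta_1+\dots+\delta_s}\subset(A_{\delta_1}\otimes\dots\otimes A_{\delta_s})_\loc .
\end{equation}
Apply this to $F$ and $G$ in \eqref{eq:product}. We see that the terms in which $y\cap x^a$ has a prescribed weight $\delta'_a$ for every $a$ add up to an element of
\begin{equation}\label{eq:mackey}
 \Big(\bigotimes\nolimits_a A_{\delta'_a}\star A_{\delta_a-\delta'_a}\Big)_\loc .
\end{equation}

\subsection{The rank one case}
For $d\in R$, let $\W^{(d)}=\bigoplus_mR[w_1,\dots,w_m]^{\Sigma_m}$, with the product \eqref{eq:product} for $\zeta(v)=1+d/v$. The $m$-th power of $w_1^r$ is $m!\,(w_1\cdots w_m)^r$ by \cite[Lemma 6.22]{Tsy21}. A product of polynomials $(w_1\cdots w_{m_r})^r$ over distinct values of $r$ has a monomial symmetric polynomial as its top degree part. So these products, taken in a fixed order, form an $R$-basis.

It follows that $\Psi(\Y_N)$ is the subalgebra of $\W$ generated by the $\W_{m\alpha_i}=\Lambda_{m\alpha_i}$ with $m<N$. Since $\Lambda_{\delta+\delta'}\subset\Lambda_\delta\otimes\Lambda_{\delta'}$, its components are $\Lambda_\delta$-modules. By \eqref{eq:mackey} and induction on the number of factors, \eqref{eq:restrict} also holds for $A=\Psi(\Y_N)$.

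\begin{Lemma}\label{lem:rankone}
{\rm(1)} Let $f,g\in\W^{(d)}$ have $k$ and $m-k$ variables. At the point $w_a=w+ad$ $(1\leq a\leq m)$ we have
\[
 f\star g=\binom mk f(w_{m-k+1},\dots,w_m)\,g(w_1,\dots,w_{m-k}).
\]
{\rm(2)} Let $f$ be a polynomial over $\kk$ that is symmetric in $w_1,\dots,w_N$ and vanishes at $w_1=\dots=w_N$. Then $f$ contains no monomial in which $w_1,\dots,w_N$ all have the same exponent.
\end{Lemma}
\begin{proof}
(1) Since $\zeta(-d)=0$, only the displayed term of \eqref{eq:product} survives. Its factor is $\prod_{a>m-k\geq b}\frac{a-b+1}{a-b}=\binom mk$.

(2) Fix a monomial in the other variables. The coefficient of $w^{Nr}$ after the substitution $w_1=\dots=w_N=w$ is the sum of the coefficients of $w_1^{r_1}\cdots w_N^{r_N}$ over all tuples with sum $Nr$. Under cyclic permutations, a nonconstant tuple has an orbit of size divisible by $p$. So only $(r,\dots,r)$ contributes.
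\end{proof}

\subsection{Root vectors}
For $(r_i)\in\NN^I$, the assignment $X_i\mapsto e_{i,r_i}$ defines a homomorphism $U(\fn)\to Y^>(\QQ)$. Given $(\beta,r)\in\Delta^+\times\NN$, choose $(r_i)$ with $\sum_ir_i\nu_{\beta,i}=r$. Let $e_\beta(r)\in\YR$ be the image of $X_\beta$, and put $e_\beta(r)^{[m]}=e_\beta(r)^{(m)}$. Up to units, the Lyndon root vectors of \cite{CHH1} are of this form. We abbreviate $z_\beta=e_\beta(0)$.

There is just one case without such a choice: $(\beta,r)=(\theta,1)$ in types $E_8,F_4,G_2$. Indeed, every other positive root has a coefficient $1$, and these highest roots have coefficients $2$ and $3$. In this case fix $j$ with $p\nmid\nu:=\nu_{\theta,j}$, taking $\alpha_j$ long in type $G_2$. Let $z(\epsilon)=\sum_kz^{\langle k\rangle}\epsilon^k\in\YR[[\epsilon]]$ be the image of $X_\theta$ under
\[
 X_j\mapsto\sum_k\binom{1/\nu}{k}e_{j,k}\epsilon^k,\qquad X_i\mapsto e_{i,0}\quad(i\neq j).
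\]
Thus $\Psi(z(\epsilon))=\prod_a(1+\epsilon x_{j,a})^{1/\nu}\,\Psi(z_\theta)$. We put $e_\theta(1)=z^{\langle1\rangle}$, and let $e_\theta(1)^{[m]}$ be the coefficient of $\epsilon^m$ in $z(\epsilon)^{(m)}$.

In all cases
\begin{equation}\label{eq:gz}
 \Psi(e_\beta(r)^{[m]})=g\cdot\Psi(z_\beta^{(m)})
\end{equation}
for a homogeneous $g\in\Lambda_{m\beta}$ of degree $rm$. If we divide the variables into $m$ groups of weight $\beta$ and set the $a$-th group equal to $w_a$, then $g$ becomes $(w_1\cdots w_m)^r$.

For a finitely supported $h\colon\Delta^+\times\NN\to\NN$, define the ordered products
\[
 E_h=\prod^{\rightarrow}e_\beta(r)^{h(\beta,r)},\qquad \E_h=\prod^{\rightarrow}e_\beta(r)^{[h(\beta,r)]}.
\]
The \emph{length} of $h$ is $\sum h(\beta,r)$, and $\|h\|=\sum(r+1)h(\beta,r)$. We call $h$ \emph{$N$-restricted} if all its values are less than $N$. Lemma \ref{lem:kostant} and \eqref{eq:gz} show that
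\begin{equation}\label{eq:inYN}
 \Psi(\E_h)\in\Psi(\Y_N)\quad\text{if $h$ is $N$-restricted.}
\end{equation}
In particular, $\Psi(\E_h)\in\Psi(\Y)\subset\W$ for every $h$.

\section{PBW theorems and integral forms}\label{sec:pbw}

\subsection{The current algebra}
\begin{Lemma}\label{lem:current}
Let $K=\QQ$, or let $K=\kk$ with $p>\ell+1$. Then $\fn_K[t]$ is presented by the generators $X_{i,r}=X_it^r$, the relations $[X_{i,r+1},X_{j,s}]=[X_{i,r},X_{j,s+1}]$, and the relations \eqref{eq:rel2}. The same holds for $\fn_K[t^{\pm1}]$, with $r,s\in\ZZ$.
\end{Lemma}
\begin{proof}
The second assertion follows from the first by shifting indices and taking a union. Let $L$ be the Lie algebra with the given presentation, and let $\mathcal K$ be the kernel of the surjection $L\to\fn_K[t]$.

The bracket $[X_{i,r},X_{i,s}]$ is skew-symmetric and depends only on $r+s$, so it is zero. Hence $L_{\alpha_j+k\alpha_i}$ is spanned by the elements $(\ad X_{i,0})^kX_{j,s}$. These vanish for $k\geq1-c_{ij}$, because $(1-c_{ij})!\neq0$ in $K$. Thus $\mathcal K$ has no weights of the form $k\alpha_i$ or $\alpha_j+k\alpha_i$. Call such weights elementary.

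Suppose that $0\neq v\in\mathcal K_\delta$ with $|\delta|$ minimal. Choose $i$ with $m=\langle\delta,\alpha_i^\vee\rangle>0$. The algebra $\fh[t]$ acts on $L$ by the derivations $Ht^k\colon X_{j,r}\mapsto\alpha_j(H)X_{j,r+k}$. There is a derivation $\mathsf f\colon L\to\fh[t]\ltimes L$ with $\mathsf f(X_{j,r})=-\delta_{ij}H_it^r$. Indeed, it sends each defining relation into an elementary weight space, where the result can be computed in $\fg_K[t]$.

Let $L'$ be the sum of the weight spaces other than $L_{\alpha_i}$. The operators $\mathsf e=\ad X_{i,0}$ and $\mathsf f$ preserve $L'$, $\mathcal K$ and $[L',\mathcal K]$, and $[\mathsf e,\mathsf f]=H_i$. Minimality gives $\mathsf fv=0$ and $[L',\mathcal K]_\delta=0$.

Let $k\geq0$ be minimal with $m+2k>2\ell$. The quotient $L'/[L',L']$ has only elementary weights, so $\mathsf e^kv\in[L',L']$. The weight $\delta+k\alpha_i$ is not a sum of two roots from $\Delta^+\setminus\{\alpha_i\}$, because each such root pairs with $\alpha_i^\vee$ to at most $\ell$. Therefore $\mathsf e^kv\in[L',\mathcal K]$, and
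\[
 0=\mathsf f^k\mathsf e^kv=(-1)^k\,k!\,m(m+1)\cdots(m+k-1)\,v .
\]
All the integer factors here lie between $1$ and $2\ell$. This is a contradiction unless $\fg$ is of type $G_2$, $p=5$ and $m\geq4$. By minimality, $\delta$ is the sum of a positive root and a simple root. In type $G_2$, such a weight with $m\geq4$ is $2\alpha_i$ or $\alpha_j+4\alpha_i$, and both are elementary.
\end{proof}

For such $K$ we obtain a surjection $U(\fn_K[t])\to\operatorname{gr}Y^>(K)$, which sends $X_\beta t^r$ to the symbol of $e_\beta(r)$. Consequently,
\begin{equation}\label{eq:span}
 \text{the $E_h$ with $\textstyle\sum r\,h(\beta,r)\leq D$ span the part of $Y^>(K)$ of loop degree $\leq D$.}
\end{equation}

\subsection{The integral form and its shuffle algebra realization}
In the next lemma we write $X$ for the image of $X\in\fn$ under $X_i\mapsto\Psi(e_{i,0})$. These functions are invariant under simultaneous translation of the variables.

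\begin{Lemma}\label{lem:cobracket}
Divide the variables of $X_\beta$ into nonempty groups $x^1,x^2$ of weights $\gamma,\gamma'$. As $u\to\infty$,
\[
 X_\beta(x^1+u,x^2)=u^{-1}d_\gamma C_{\beta,-\gamma}\,X_\gamma(x^1)X_{\gamma'}(x^2)+O(u^{-2}),
\]
where the first term is read as zero unless $\gamma$ and $\gamma'$ are roots.
\end{Lemma}
\begin{proof}
For $X\in\fn_\beta$ put $\partial X=\sum d_\gamma X_\gamma\otimes[X,X_{-\gamma}]$, summed over $\gamma\in\Delta^+$ with $\beta-\gamma\in\Delta^+$. Let $\mathbf r=\sum_{\gamma>0}d_\gamma X_\gamma\otimes X_{-\gamma}+\frac12\Omega_0$, where $\Omega_0$ is the Cartan part of the Casimir tensor $\mathbf r+\mathbf r^{21}$. The tensor $X\cdot\mathbf r$ is skew-symmetric and lies in $(\fh\oplus\fn)\otimes\fg$. It therefore equals $\partial X+\frac12(X\otimes t_\beta-t_\beta\otimes X)$, where $t_\beta\in\fh$ corresponds to $\beta$ under the form. For $X'\in\fn_{\beta'}$, the cocycle identity gives
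\begin{equation}\label{eq:cocycle}
 \partial[X,X']=X\cdot\partial X'-X'\cdot\partial X+(\beta,\beta')(X\otimes X'-X'\otimes X).
\end{equation}

Let $\Delta_uF$ be the sum of the functions $F(x^1+u,x^2)$ over all weights of $x^1$. We must show that $\Delta_uX=X\otimes1+1\otimes X+u^{-1}\partial X+O(u^{-2})$. This is clear for simple root vectors. Assume it for $X$ and $X'$. The factors of \eqref{eq:product} that link the two groups are $1\pm b_{ij}u^{-1}+O(u^{-2})$. Hence, modulo $u^{-2}$,
\[
 \Delta_u(X\star X')=\Delta_uX\star\Delta_uX'+u^{-1}\sum_{i,j}b_{ij}\nu_{\beta,i}\nu_{\beta',j}\,(X\otimes X'-X'\otimes X).
\]
Taking the commutator and comparing with \eqref{eq:cocycle} proves the claim for $[X,X']$.
\end{proof}

For $F\in W(K)_\delta$ put $\|F\|=\deg F+|\delta|$. Since $\zeta_{ij}$ has leading term $1$,
\begin{equation}\label{eq:norm}
 \|F\star G\|\leq\|F\|+\|G\|,\qquad\|F\star G-G\star F\|\leq\|F\|+\|G\|-1 .
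\end{equation}
Thus $\|\Psi(E_h)\|$ and $\|\Psi(\E_h)\|$ are at most $\|h\|$. When a bound $\|F\|\leq D$ is understood, $\bar F$ denotes the homogeneous component of degree $D-|\delta|$. Its numerator satisfies \eqref{eq:wheel} with all shifts replaced by zero. We use the bound $\|h\|$ to define $\bar E_h$ and $\bar\E_h$ from $\Psi(E_h)$ and $\Psi(\E_h)$.

Let $K$ be as in Lemma \ref{lem:current}. Following \cite{FS94}, put
\begin{equation}\label{eq:pair0}
 \langle X_{i_1,r_1}\cdots X_{i_k,r_k},\bar F\rangle_0=\Res\ v_1^{r_1}\cdots v_k^{r_k}\,\bar F(v_1,\dots,v_k)\qquad(r_a\in\ZZ).
\end{equation}
Here $v_a$ has color $i_a$, and $\Res$ is the coefficient of $(v_1\cdots v_k)^{-1}$ in the expansion for $|v_1|\gg\dots\gg|v_k|$. Different weights pair to zero.

A commutator of neighboring generating series in \eqref{eq:pair0} gives the residue along the corresponding diagonal. The poles are simple, and they occur only between adjacent colors. This gives the quadratic relations of Lemma \ref{lem:current}. The iterated residue for a Serre relation is zero by the wheel condition. So \eqref{eq:pair0} is a functional on $U(\fn_K[t^{\pm1}])$, and it clearly determines $\bar F$.

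The expansion has no negative powers of $v_k$. Hence the functional kills the left ideal generated by $\fn_K[t]$, and \emph{$\bar F$ is determined by its pairing with $U(t^{-1}\fn_K[t^{-1}])$}. The latter algebra has the basis
\[
 \mathsf X_h=\prod^{\rightarrow}(X_\beta t^{-r-1})^{h(\beta,r)},
\]
and only the $\mathsf X_h$ with $\|h\|=D$ can pair nontrivially with $\bar F$. For $F\in\W$ these pairings lie in $R$.

\begin{Lemma}\label{lem:gram}
Suppose that $\|h'\|=\|h\|$ and that $h'$ is not longer than $h$. If $h'\neq h$, then $\langle\mathsf X_{h'},\bar\E_h\rangle_0=\langle\mathsf X_{h'},\bar E_h\rangle_0=0$. Moreover,
\[
 \langle\mathsf X_h,\bar\E_h\rangle_0\in R^\times,\qquad
 \langle\mathsf X_h,\bar E_h\rangle_0\in\prod h(\beta,r)!\cdot R^\times .
\]
\end{Lemma}
\begin{proof}
Put $c_\beta=\langle X_\beta t^{-1},\overline{\Psi(z_\beta)}\rangle_0$, so that $c_{\alpha_i}=1$. If $\beta=\alpha_i+\gamma'$ with $\gamma'\in\Delta^+$, then
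\[
 C_{\alpha_i,\gamma'}\,c_\beta=\langle X_{i,0}\cdot X_{\gamma'}t^{-1},\overline{\Psi(z_\beta)}\rangle_0=d_iC_{\beta,-\alpha_i}\,c_{\gamma'}
\]
by Lemma \ref{lem:cobracket}. So all $c_\beta$ are units.

Multiplication by a monomial in \eqref{eq:pair0} shifts the indices $r_a$, and an iterated commutator depends only on their sum. Hence, for $g\in\Lambda_\beta$ homogeneous of degree $r$,
\[
 \langle X_\beta t^{-r-1},g\,\overline{\Psi(z_\beta)}\rangle_0=g(1,\dots,1)\,c_\beta .
\]
This value is $c_\beta$ for $e_\beta(r)$, and zero for $z^{\langle r\rangle}$ with $r\geq2$.

On top degree components, \eqref{eq:product} is the product with $\zeta=1$. By \eqref{eq:pair0}, it is dual to the usual coproduct of the enveloping algebra. So a product of $s$ factors of positive weight kills monomials of length less than $s$. On a monomial of length $s$, it gives the sum over all matchings of the factors. Finally, $e_\theta(1)^{[m]}-e_\theta(1)^{(m)}$ is a combination of products of $m$ factors $z^{\langle k\rangle}$, at least one of which has $k\geq2$. The assertions follow.
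\end{proof}

\begin{Theorem}\label{thm:integral}
The map $\Psi\colon Y^>(\QQ)\to W(\QQ)$ is an isomorphism, and $\Psi(\Y)=\W$. The $\Psi(\E_h)$ with $\|h\|\leq D$ form an $R$-basis of $\{F\in\W:\|F\|\leq D\}$, and the corresponding $\Psi(E_h)$ form a basis of its $\QQ$-span. If $p>\ell+1$, then $W_\kk=W(\kk)$.
\end{Theorem}
\begin{proof}
Fix a weight and a value of $\|h\|$, and order the finitely many $h$ by length. By Lemma \ref{lem:gram}, the matrix $(\langle\mathsf X_{h'},\bar\E_h\rangle_0)$ is invertible over $R$. Its analogue for $\bar E_h$ is invertible over $\QQ$. This gives linear independence.

Let $F\in W(K)_\delta$ with $\|F\|=D$. Since $\bar F$ is determined by its pairings with the $\mathsf X_{h'}$, it is a $K$-combination of the $\bar\E_h$ with $\|h\|=D$. For $F\in\W$ the coefficients lie in $R$. Subtracting the corresponding combination of the $\Psi(\E_h)$ lowers the degree of the numerator. This proves spanning over $\QQ$, over $R$, and over $\kk$ when $p>\ell+1$. Injectivity of $\Psi$ follows from \eqref{eq:span}, and $\Psi(\Y)=\W$ follows from \eqref{eq:inYN}.
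\end{proof}

For classical types, the corresponding result over $\ZZ[\frac12]$ is in \cite[Section 3]{CHH1}. From now on we identify $Y^>(\QQ)$ with $W(\QQ)$, and often omit $\star$.

\subsection{The PBW theorem without divided powers}
Let $\LL$ denote the color-symmetric Laurent polynomials over $R$. Then $\LL\YR$ is spanned by the words $y=e_{i_1,r_1}\cdots e_{i_k,r_k}$ with $r_a\in\ZZ$, where $e_{i,r}=x_{i,1}^r$. An element of $\LL$ acts on a word by shifting its indices. Write $\zeta_{ab}=\zeta_{i_ai_b}(v_a-v_b)$. The rational version of the pairing of \cite{Enr00} is
\begin{equation}\label{eq:pair}
 \langle y,F\rangle=\Res\ \frac{v_1^{r_1}\cdots v_k^{r_k}\,F(v_1,\dots,v_k)}{\prod_{a<b}\zeta_{ba}} .
\end{equation}

\begin{Lemma}\label{lem:pair}
Formula \eqref{eq:pair} defines a bilinear map $\LL\YR\times\LL\W\to R$ with the following properties.
\begin{enumerate}
\item $\langle gy,F\rangle=\langle y,gF\rangle$ for $g\in\LL$.
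\item Let $\|F\|\leq D$, and let $y$ be a $\QQ$-combination of words with $\sum r_a\leq-D$. Then $\langle y,F\rangle=\langle\bar y,\bar F\rangle_0$, where $\bar y$ comes from the words with $\sum r_a=-D$.
\item If $y\in\YR$ lies in $p\,((\YR)_\delta\otimes(\YR)_{\delta'})_\loc$, then $\langle y,F\star G\rangle\in pR$ for all $F\in\LL\W_\delta$ and $G\in\LL\W_{\delta'}$.
\item The elements $y$ with $\langle y,\LL\Y_N\rangle\subset pR$ form a two-sided ideal of $\LL\YR$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $F$ is a second word, with indices $s_a$. Then \eqref{eq:pair} is a sum over the color-preserving bijections $\sigma$ between the letters of the two words. The summand is $\Res\prod_av_a^{r_a+s_{\sigma(a)}}\prod\zeta_{ab}/\zeta_{ba}$, the last product being over pairs with $a<b$ and $\sigma(a)<\sigma(b)$. This expression is symmetric in the two words, and so are the expansions of its factors. Words span $\LL W(\QQ)$ over $\QQ$. Hence a combination of words that vanishes as a function pairs to zero with everything, and the pairing is well defined.

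Part (1) is clear, and (2) follows by comparing degrees.

For (3), define a functional on $((\YR)_\delta\otimes(\YR)_{\delta'})_\loc$ by
\[
 q^{-1}(y'\otimes y'')\longmapsto\langle y'\otimes y'',\,q^{-1}(F\otimes G)\rangle,
\]
where $q^{-1}$ is expanded in negative powers of the first group of variables. Only finitely many terms contribute, for degree reasons. The functional is well defined by (1), and it takes values in $R$. It suffices to show that its value on $y(x^1,x^2)/\zeta(x^2,x^1)$ is $\langle y,F\star G\rangle$. For a word $y$, both are the sum, over sets $S$ of positions of total weight $\delta$, of
\[
 \Res\ \frac{v_1^{r_1}\cdots v_k^{r_k}\,F(v_S)\,G(v_{S^c})}{\prod'_{a<b}\zeta_{ba}}\prod_{a<b,\ a\in S,\ b\notin S}\frac{\zeta_{ab}}{\zeta_{ba}} .
\]
Here $\prod'$ runs over the pairs contained in $S$ or in $S^c$.

For (4), consider $\langle y'yy'',F\rangle$ with $F\in\LL\Y_N$. Apply \eqref{eq:restrict} to the three groups of variables, and expand all factors of \eqref{eq:pair} that link different groups. We obtain an $R$-combination of products $\langle y',F_1\rangle\langle y,F_2\rangle\langle y'',F_3\rangle$ with $F_a\in\LL\Y_N$.
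\end{proof}

\begin{Theorem}\label{thm:pbw}
The $E_h$ form an $R$-basis of $\YR$, and hence a $\kk$-basis of $\Yk$. If $p>\ell+1$, then $Y^>(\kk)\cong\Yk$.
\end{Theorem}
\begin{proof}
Write $y\in(\YR)_\delta$ as $\sum c_hE_h$ with $c_h\in\QQ$. Let $D$ be the largest value of $\sum r\,h(\beta,r)$ that occurs. Take $M>D$, and let $\Pi$ be the product of all variables. Then $\Pi^{-M}y$ is a $\QQ$-combination of words with $\sum r_a\leq D-M|\delta|$, and its leading part is
\[
 \sum_{\sum rh(\beta,r)=D}c_h\prod^{\rightarrow}(X_\beta t^{r-M|\beta|})^{h(\beta,r)} .
\]
These monomials are distinct members of the basis $\{\mathsf X_{h'}\}$. Since $\Pi^{-M}y\in\LL\YR$, Lemma \ref{lem:pair}(2) shows that the displayed element pairs into $R$ with all $\bar\E_{h'}$. By Lemma \ref{lem:gram}, its coefficients $c_h$ lie in $R$. Subtract these terms and use induction on $D$. The last assertion follows from \eqref{eq:span}.
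\end{proof}

\section{Specialization map approach}\label{sec:spec}

\subsection{Kostant partitions and paths}
The \emph{path} of a sequence $\delta_1,\dots,\delta_s$ of nonzero weights is the piecewise linear function whose graph joins the points
\[
 \big(|\delta_1+\dots+\delta_a|,\ \vartheta(\delta_1+\dots+\delta_a)\big),\qquad0\leq a\leq s .
\]
A \emph{Kostant partition} of $\delta$ is a sequence $\pi=(\beta_1\leq\dots\leq\beta_s)$ of positive roots with sum $\delta$. Its path $P_\pi$ is convex, determines $\pi$, and satisfies
\begin{equation}\label{eq:convex}
 P_\pi\Big(\sum_at_a\Big)\leq\sum_a\mu(\beta_a)\,t_a\qquad(0\leq t_a\leq|\beta_a|).
\end{equation}
Let $\pi(h)$ be the partition that contains $\beta$ with multiplicity $\sum_rh(\beta,r)$. We call $\E_h$ \emph{pure} if all parts of $\pi(h)$ are equal. In general $\E_h=\prod^{\rightarrow}_\beta\E_{h_\beta}$ with pure factors.

Let $J_\delta$ be the sum of the $\W_{\delta'}\star\W_{\delta-\delta'}$ over $\delta'\neq0$ with $\mu(\delta')<\mu(\delta)$. The next proof adapts the straightening argument of \cite{BS12}, also used in \cite{NT24}.

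\begin{Lemma}\label{lem:J}
The module $J_\delta$ is spanned by the $\E_h$ of weight $\delta$ that are not pure. In particular, $\W_\beta=J_\beta+\Lambda_\beta z_\beta$ for $\beta\in\Delta^+$.
\end{Lemma}
\begin{proof}
The non-pure $\E_h$ clearly lie in $J_\delta$. We claim that a product of pure elements, in any order, is an $R$-combination of $\E_h$ whose paths lie weakly below the path of the product.

If the slopes of the factors increase strictly, the product is an $\E_h$. Otherwise, take two neighboring factors whose slopes do not increase, and expand their product by Theorem \ref{thm:integral}. This replaces a concave piece of the path by convex pieces. In each term, either the area under the path drops, or the path is unchanged and the number of factors drops. There are finitely many paths of a given weight, so the claim follows.

Now $J_\delta$ is spanned by products of pure elements whose paths pass strictly below the chord joining their endpoints. By the claim, no pure $\E_h$ occurs in them. The last assertion follows from \eqref{eq:gz}.
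\end{proof}

\subsection{Specialization maps}
\begin{Definition}
A \emph{specialization map} for $\beta\in\Delta^+$ is an $R$-linear map $\phi_\beta\colon\W_\beta\to R[w]$, together with constants $\kappa_{i,a}\in R$, such that
\[
 \phi_\beta(J_\beta)=0,\qquad\phi_\beta(z_\beta)=1,\qquad
 \phi_\beta(gF)=g|_{x_{i,a}=w+\kappa_{i,a}}\cdot\phi_\beta(F)\quad(g\in\Lambda_\beta).
\]
\end{Definition}

By Lemma \ref{lem:J}, such a map turns translation of the variables into translation of $w$. Suppose that all parts of $\pi=(\beta_1,\dots,\beta_s)$ have specialization maps. Using \eqref{eq:restrict}, we define
\[
 \phi_\pi=\phi_{\beta_1}\otimes\dots\otimes\phi_{\beta_s}\colon\ \W_{\beta_1+\dots+\beta_s}\longrightarrow R[w_1,\dots,w_s]\big[(w_a-w_b+c)^{-1}\big]_{a\neq b,\ c\in R}.
\]
Let $\zeta_{\beta_a,\beta_b}(w_a-w_b)$ be the specialization of $\zeta(x^a,x^b)$. It is a ratio of products of factors $w_a-w_b+c$.

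\begin{Lemma}\label{lem:tri}
{\rm(1)} Let $F\in\W_\delta$ and $G\in\W$. If $\vartheta(\delta)<P_\pi(|\delta|)$, then $\phi_\pi(F\star G)=0$. If $\vartheta(\delta)=P_\pi(|\delta|)$, then
\[
 \phi_\pi(F\star G)=\sum_S\phi_{\pi|_S}(F)\,\phi_{\pi|_{S^c}}(G)\prod_{a\in S,\ b\notin S}\zeta_{\beta_a,\beta_b}(w_a-w_b),
\]
where $S\subset\{1,\dots,s\}$ runs over the subsets with $\sum_{a\in S}\beta_a=\delta$.

{\rm(2)} We have $\phi_\pi(\E_h)=0$ unless $P_{\pi(h)}\geq P_\pi$. If $\pi(h)=\pi$, then
\[
 \phi_\pi(\E_h)=\prod_{\beta_a<\beta_b}\zeta_{\beta_a,\beta_b}(w_a-w_b)\prod_\beta\phi_{\pi(h_\beta)}(\E_{h_\beta}).
\]
\end{Lemma}
\begin{proof}
The map $\phi_\pi$ kills the part \eqref{eq:mackey} of $F\star G$ unless $\vartheta(\delta'_a)\geq\mu(\beta_a)|\delta'_a|$ for all $a$. Summing these inequalities and using \eqref{eq:convex}, we get $\vartheta(\delta)\geq P_\pi(|\delta|)$. In the case of equality, every $\delta'_a$ is proportional to $\beta_a$, so it is $0$ or $\beta_a$. This proves (1).

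For (2), apply (1) at the vertices of $P_{\pi(h)}$, and use the convexity of $P_\pi$. At a vertex of $P_\pi$ where the slope changes, only the initial segment $S$ occurs. This gives the product formula.
\end{proof}

\begin{Proposition}\label{prop:spec}
Every positive root has a specialization map.
\end{Proposition}
\begin{proof}
For a simple root take $x_{i,1}\mapsto w$. Let $\beta$ be non-simple, and assume the result for roots of smaller height. Among the Kostant partitions of $\beta$ with two parts, choose $\pi=(\gamma,\gamma')$ with maximal path.

We claim that only $\pi$ and $(\beta)$ have paths $\geq P_\pi$; compare the minimal pairs of \cite{BKM14}. Any partition $\pi'\neq(\beta)$ of $\beta$ has a part $\alpha$ with $(\alpha,\beta)>0$. Then $\beta-\alpha$ is a positive root. By \eqref{eq:convex}, the partition $\pi''$ with parts $\alpha$ and $\beta-\alpha$ has $P_{\pi''}\geq P_{\pi'}$. If $P_{\pi'}\geq P_\pi$, maximality forces $P_{\pi''}=P_{\pi'}=P_\pi$, as claimed.

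Put $v=w_1-w_2$ and $\rho(F)=\phi_\pi(F)/\zeta_{\gamma,\gamma'}(v)$. By Lemmas \ref{lem:J} and \ref{lem:tri}(2), $\rho(J_\beta)\subset R[w_1,w_2]$. The function $\rho(z_\beta)$ depends only on $v$. By Lemma \ref{lem:cobracket},
\[
 \rho(z_\beta)=a\,v^{-1}+O(v^{-2}),\qquad a=d_\gamma C_{\beta,-\gamma}\in R^\times .
\]

Choose a $\QQ$-valued linear function $\lambda$ on the root lattice with $\lambda(\gamma)=1$ and $\lambda(\gamma')=-1$. Put $g=\sum_{i,b}\lambda(\alpha_i)x_{i,b}$. The symbol of $gz_\beta$ in loop degree one is $\lambda(\beta)X_\beta t=0$. So $gz_\beta\in\QQ z_\beta+\QQ J_\beta$ by \eqref{eq:span}. On the other hand, $g$ specializes to $v$ plus a constant. Hence $(v+c)\rho(z_\beta)$ is a polynomial for some $c\in\QQ$, and therefore
\[
 \rho(z_\beta)=\frac{a}{v+c}.
\]
The form of the denominators in $\rho$ shows that $c\in R$. Since $\W_\beta=J_\beta+\Lambda_\beta z_\beta$, the map
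\begin{equation}\label{eq:recursion}
 \phi_\beta(F)=a^{-1}\big[(w_1-w_2+c)\,\rho(F)\big]_{w_1=w,\ w_2=w+c}
\end{equation}
takes values in $R[w]$ and has the required properties.
\end{proof}

\subsection{Reduced specialization maps}
Fix specialization maps for all positive roots. Put $G_\beta(v)=\zeta_{\beta,\beta}(v)\,v/(v+d_\beta)$. For $F\in\W_{m\beta}$ define
\[
 \xi_\beta(F)=\frac{\phi_{(\beta,\dots,\beta)}(F)}{\prod_{1\leq a<b\leq m}G_\beta(w_a-w_b)} .
\]

\begin{Proposition}\label{prop:xi}
The map $\xi_\beta$ is an algebra homomorphism $\bigoplus_m\W_{m\beta}\to\W^{(d_\beta)}$, and it kills every $J_{m\beta}$. If $h$ is supported on $\beta$, the top degree part of $\xi_\beta(\E_h)$ is the monomial symmetric polynomial in which each exponent $r$ occurs $h(\beta,r)$ times.
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:tri}(1), the maps $\phi_{(\beta,\dots,\beta)}$ kill $J_{m\beta}$. They also turn $\star$ into the shuffle product with kernel $Z=\zeta_{\beta,\beta}$. The commutator $[e_\beta(1),z_\beta]$ has loop degree zero, so it lies in $cz_\beta^2+\QQ J_{2\beta}$ for some $c\in\QQ$. Applying $\phi_{(\beta,\beta)}$ gives
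\[
 v\,(Z(v)-Z(-v))=c\,(Z(v)+Z(-v)).
\]
Since $Z(v)=1+d_\beta v^{-1}+O(v^{-2})$, we have $c=d_\beta$. The identity then says that $G_\beta$ is even. Dividing by $\prod G_\beta$ therefore replaces the kernel $Z(v)$ by $1+d_\beta/v$, so $\xi_\beta$ is multiplicative.

In particular, $\xi_\beta(z_\beta^{(m)})=1$. By \eqref{eq:gz}, $\xi_\beta(e_\beta(r)^{[m]})$ is a polynomial over $R$ with top degree part $(w_1\cdots w_m)^r$. This gives the last assertion. By Lemma \ref{lem:J}, it also shows that all values of $\xi_\beta$ lie in $\W^{(d_\beta)}$.
\end{proof}

\section{Shuffle algebra realization in positive characteristic}\label{sec:main}

All maps of Section \ref{sec:spec} are defined over $R$. We keep the same notation after extending scalars to $\kk$.

\subsection{The kernel $\ker(\Psi_\kk)$}
\begin{Lemma}\label{lem:pth}
For all $(\beta,r)$ we have $e_\beta(r)^p\in p\W$.
\end{Lemma}
\begin{proof}
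We have $e_\beta(r)^p=p!\,e_\beta(r)^{[p]}$, except for $(\theta,1)$ in types $E_8,F_4,G_2$. Consider that case. Jacobson's formula for the $p$-th power of a sum, applied to $z(\epsilon)$, gives
\begin{equation}\label{eq:jacobson}
 p!\,e_\theta(1)^{[p]}\equiv e_\theta(1)^p+L\pmod{p\YR}.
\end{equation}
Here $L$ is a $\ZZ$-combination of iterated commutators of $p$ elements $z^{\langle k_a\rangle}$ with $\sum k_a=p$. We shall show that $L\in p\YR$.

By \eqref{eq:norm}, $\|L\|\leq p+1$. So $L$ is an $R$-combination of the $E_h$ of weight $p\theta$ with $\|h\|\leq p+1$, by Theorems \ref{thm:integral} and \ref{thm:pbw}. Each of them has at least $p-1$ factors of weight $\theta$, because $\langle\gamma,\theta^\vee\rangle\leq1$ for $\gamma\neq\theta$. As $z_\theta$ commutes with all $z_\gamma$, we obtain
\[
 L=Mz_\theta^{p-1},\qquad M=a\,e_\theta(1)+b\,z_\theta+\sum_{\gamma<\gamma',\ \gamma+\gamma'=\theta}c_\gamma z_\gamma z_{\gamma'},
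\]
with $a,b,c_\gamma\in R$.

Now let $\vartheta'$ be an \emph{arbitrary} generic function, with slope $\mu'$ and maps $\phi'_\theta,\xi'_\theta$. Let $\eta(F)$ be the value of $\xi'_\theta(F)/p!$ at $w_k=w+kd_\theta$. For $F_1,\dots,F_p\in\W_\theta$, Lemma \ref{lem:rankone}(1) gives
\[
 \eta(F_p\cdots F_1)=\prod_{k=1}^p\phi'_\theta(F_k)(w+kd_\theta).
\]
By Theorem \ref{thm:pbw} for $\vartheta'$, the map $\eta$ sends $(\YR)_{p\theta}$ into $R[w]$. Modulo $p$ the shifts $kd_\theta$ run over $\mathbb F_p$, so
\[
 \eta(z(\epsilon)^p)\equiv\prod_{c\in\mathbb F_p}(1+\epsilon(w+c)),\qquad\eta(e_\theta(1)^p)\equiv\prod_{c\in\mathbb F_p}(w+c).
\]
Thus \eqref{eq:jacobson} gives $\eta(L)\equiv0$, that is, $\phi'_\theta(M)\equiv0$. Now $\phi'_\theta(z_\gamma z_{\gamma'})$ is zero if $\mu'(\gamma)<\mu'(\gamma')$, and equals $C_{\gamma,\gamma'}$ otherwise. We conclude that $a\equiv0$ and
\begin{equation}\label{eq:walls}
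 b+\sum_{\mu'(\gamma)>\mu'(\gamma')}C_{\gamma,\gamma'}\,c_\gamma\equiv0\pmod p .
\end{equation}

In types $E_8$ and $F_4$, distinct pairs $\{\gamma,\gamma'\}$ span distinct planes. Indeed, in $A_2$ and $B_2$ a long root is a sum of two roots in only one way. So the hyperplanes $\mu'(\gamma)=\mu'(\gamma')$ in the space of all $\vartheta'$ are distinct. Crossing them one at a time in \eqref{eq:walls} gives $c_\gamma\equiv0$ for all $\gamma$.

In type $G_2$, let $\alpha_i$ be the short simple root. Then $e_{i,0}$ commutes with $z(\epsilon)$, and hence with $L$. Therefore $[X_i,\sum c_\gamma X_\gamma X_{\gamma'}]=0$ in the domain $U(\fn)$. There are two pairs, $\{\alpha_j+\alpha_i,\alpha_j+2\alpha_i\}$ and $\{\alpha_j,\alpha_j+3\alpha_i\}$. The term $X_{\alpha_j+2\alpha_i}^2$ shows that the coefficient of the first pair is zero. The coefficient of the second is then zero too.

In all three types \eqref{eq:walls} now gives $b\equiv0$, so $L\in p\YR$.
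\end{proof}

\begin{Proposition}\label{prop:kernel}
The kernel of $\Psi_\kk$ is spanned by the $E_h$ with $h$ not $p$-restricted. It is the two-sided ideal generated by the $e_\beta(r)^p$.
\end{Proposition}
\begin{proof}
These $E_h$ lie in the ideal, and the ideal lies in the kernel by Lemma \ref{lem:pth}. On $p$-restricted indices, the matrices $(\langle\mathsf X_{h'},\bar E_h\rangle_0)$ of Lemma \ref{lem:gram} are triangular with unit diagonal. So the remaining $\Psi_\kk(E_h)$ are linearly independent. Now apply Theorem \ref{thm:pbw}.
\end{proof}

\subsection{The subalgebras $\bar y^>_N$}
In the next two lemmas we fix $\beta$ and write $z=z_\beta$. Let $s_{i,k}$ be the $k$-th elementary symmetric polynomial in the variables of color $i$. Multiplication by $s_{i,1}$ is a derivation of $\YR$. Multiplication by $\sum_ks_{i,k}\epsilon^k$ is an automorphism of $\YR[[\epsilon]]$; compare \cite[Proposition 2.4]{CHH2}.

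\begin{Lemma}\label{lem:eigen}
{\rm(1)} There is $c\in R$ with $(s_{i,1}-c)\,z^{(N)}\in\Y_N$.

{\rm(2)} For $1\leq k\leq N/p$ there is $c\in R$ with $(s_{i,k}-c)\,z^N\in p\YR$.
\end{Lemma}
\begin{proof}
Put $y_1=s_{i,1}z$ and $y_{k+1}=[y_k,z]$. These lie in $\YR$, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
 s_{i,1}\,z^{(m)}=\sum_{k=1}^mz^{(m-k)}\,y_k/k!\,.
\end{equation}
By \eqref{eq:norm}, $\|y_k\|\leq2$. For $k\geq2$, it follows that $y_k$ is an $R$-combination of products $z_\gamma z_{\gamma'}$ with $\gamma+\gamma'=k\beta$. Comparing lengths of roots, we get $y_k=0$ for $k^2>4\ell$. If $p$ is odd, then $p^2>4\ell$, so $y_k=0$ for $k\geq p$. If $p=2$, then $\ell=1$, $y_2\in Rz^2$ and $y_3=0$.

Thus \eqref{eq:leibniz} with $m=N$ proves (1). With $m=p$ it gives
\begin{equation}\label{eq:eigenp}
 s_{i,1}\,z^p\equiv c'z^p\pmod{p\YR}\qquad\text{for some }c'\in R.
\end{equation}

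Next, the operators $(\ad e_{j,0})^m/m!$ preserve $\YR$. It suffices to check this on generators. For colors other than $j$, it follows from \eqref{eq:rel2} and $p>\ell$. For color $j$, \eqref{eq:samecolor} shows that the operator sends $e_j(u)$ to $(-d_j)^me_j(u)^{m+1}$. By Lemma \ref{lem:kostant}, $(\ad z)^p/p!$ also preserves $\YR$. So $z^p$ is central in $\YR/p$; compare \cite[Theorem 4.6]{CHH1}.

The above automorphism takes $z^p$ to a central element, so all $s_{i,k}z^p$ are central in $\YR/p$. Therefore
\[
 \sum_k\epsilon^k s_{i,k}\,z^N=\Big(\sum_k\epsilon^k s_{i,k}\,z^p\Big)^{N/p}\equiv\sum_k\epsilon^{kN/p}(s_{i,k}\,z^p)^{N/p}.
\]
Together with \eqref{eq:eigenp}, this proves (2).
\end{proof}

\begin{Lemma}\label{lem:orth}
We have $\langle z^N,\LL\Y_N\rangle\subset pR$.
\end{Lemma}
\begin{proof}
The component of $\LL\Y_N$ of weight $N\beta$ is spanned by products whose first factor has weight $m\alpha_i$ with $0<m<N$. Put
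\[
 M=\big((\YR)_{m\alpha_i}\otimes(\YR)_{N\beta-m\alpha_i}\big)/p .
\]
By Lemma \ref{lem:pair}(3), it suffices to show that $z^N$ has image zero in $M_\loc$.

Let $k$ be the largest power of $p$ dividing $m$. Then $k\leq N/p$ and $p\nmid\binom mk$. By Lemma \ref{lem:eigen}(2), the image of $z^N$ is killed by some $s_{i,k}-c$. Translating the first group of variables by $u$ embeds $M$ into $M[u]$. It turns $s_{i,k}-c$ into a polynomial in $u$ with leading term $\binom mku^k$. Hence $s_{i,k}-c$ acts injectively on $M$, and so on $M_\loc$.
\end{proof}

\begin{Proposition}\label{prop:frob}
The $\E_h$ with $h$ $N$-restricted form a basis of $\bar y^>_N$.
\end{Proposition}
\begin{proof}
They lie in $\bar y^>_N$ by \eqref{eq:inYN}, and are independent by Theorem \ref{thm:integral}. Suppose they do not span. Then $\Y_N+p\W$ contains a nonzero homogeneous element $F=\sum c_h\E_h$ in which every $c_h$ is a unit and no $h$ is $N$-restricted.

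Among the $h$ that occur with maximal $\|h\|$, choose one of minimal length. Lemma \ref{lem:gram} shows that $\langle\mathsf X_h,\bar F\rangle_0$ is a unit.

The coefficients of a root have greatest common divisor $1$. So $X_\beta t^{-r-1}$ lifts to $\prod_{i,a}x_{i,a}^{r_i}\cdot z_\beta\in\LL\YR$, where $r_i\in\ZZ$ and $\sum r_i\nu_{\beta,i}=-r-1$. Multiply these lifts to get a lift $y$ of $\mathsf X_h$. By Lemma \ref{lem:pair}(2), $\langle y,F\rangle$ is a unit.

However, $h$ is not $N$-restricted, so $y$ has a factor in $\LL z_\beta^N$ for some $\beta$. Lemma \ref{lem:orth} and Lemma \ref{lem:pair}(1),(4) give $\langle y,F\rangle\in pR$, a contradiction.
\end{proof}

\subsection{The image $\operatorname{im}(\Psi_\kk)$}
Let $F\in W_\kk$ have weight $\delta$, with $\delta-N\beta\in Q^+$. By \eqref{eq:restrict}, we can apply $\xi_\beta$ to a group of variables of weight $N\beta$ and leave the others free. The result $(\xi_\beta\otimes1)(F)$ has no denominators involving two of $w_1,\dots,w_N$.

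\begin{Definition}
The function $F$ satisfies the \emph{$N$-wheel condition for $\beta$} if
\begin{equation}\label{eq:Nwheel}
 (\xi_\beta\otimes1)(F)=0\quad\text{at}\quad w_a=w+a\,d_\beta\qquad(1\leq a\leq N).
\end{equation}
The condition is empty if $\delta-N\beta\notin Q^+$. Let $\tilde W_N\subset W_\kk$ be the graded subspace defined by these conditions for all $\beta\in\Delta^+$.
\end{Definition}

\begin{Proposition}\label{prop:image}
We have $\bar y^>_N=\tilde W_N$. For each $\beta\in\Delta^+$, the element $z_\beta^{(N)}$ violates the $N$-wheel condition for $\beta$ and satisfies all the others.
\end{Proposition}
\begin{proof}
An $N$-restricted $\E_h$ of weight $N\beta$ either lies in $J_{N\beta}$, or is a product of elements of weights $k\beta$ and $(N-k)\beta$ with $0<k<N$. Since $p\mid\binom Nk$, it satisfies \eqref{eq:Nwheel} by Proposition \ref{prop:xi} and Lemma \ref{lem:rankone}(1). By Proposition \ref{prop:frob}, so does every element of $\bar y^>_N$ of weight $N\beta$. Applying \eqref{eq:restrict} with $A=\Y_N$, we obtain $\bar y^>_N\subset\tilde W_N$.

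Suppose the inclusion is strict. Then $\tilde W_N$ contains a nonzero homogeneous $F=\sum c_h\E_h$ in which no $h$ is $N$-restricted. Among the partitions $\pi(h)$ that occur, choose $\pi$ with maximal path. Divide $\phi_\pi(F)$ by the factors $\zeta_{\beta_a,\beta_b}(w_a-w_b)$ with $\beta_a<\beta_b$, and by the factors $G_{\beta_a}(w_a-w_b)$ with $a<b$ and $\beta_a=\beta_b$. By Lemma \ref{lem:tri}(2), the result is the polynomial
\[
 f=\sum_{\pi(h)=\pi}c_h\prod_\beta\xi_\beta(\E_{h_\beta}).
\]

Suppose that $\beta$ occurs at least $N$ times in $\pi$, and call $N$ of its variables $w_1,\dots,w_N$. We can compute $f$ from $(\xi_\beta\otimes1)(F)$ by specializing the other groups and dividing by the remaining factors. These factors are ratios of products of linear forms, each involving at most one of $w_1,\dots,w_N$. Hence $f$ vanishes at $w_a=w+ad_\beta$, and its top degree part vanishes at $w_1=\dots=w_N$.

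By Proposition \ref{prop:xi}, this top degree part is a nonzero combination of products of monomial symmetric polynomials, indexed by functions $h$ that are not $N$-restricted. This contradicts Lemma \ref{lem:rankone}(2).

Finally, $\xi_\beta(z_\beta^{(N)})=1$, so the condition for $\beta$ fails. Let $\gamma\neq\beta$ with $\beta-\gamma\in Q^+$, and choose $i$ with $\nu_{\beta-\gamma,i}>0$. By Lemma \ref{lem:eigen}(1), some $(s_{i,1}-c)z_\beta^{(N)}$ satisfies the condition for $\gamma$. The factor $s_{i,1}-c$ stays nonzero under this specialization, since it contains free variables. So $z_\beta^{(N)}$ satisfies the condition too.
\end{proof}

Theorems \ref{thm:integral} and \ref{thm:pbw}, with Propositions \ref{prop:kernel}, \ref{prop:frob} and \ref{prop:image}, give the main result.

\begin{Theorem}\label{thm:main}
Let $\fg$ be a simple Lie algebra with lacing number $\ell$, and let $\kk$ be a field of characteristic $p>\ell$.
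\begin{enumerate}
\item The kernel of $\Psi_\kk\colon\Yk\to W_\kk$ is generated by the $e_\beta(r)^p$, and its image is $\tilde W_p$. Thus $\Psi_\kk$ induces algebra isomorphisms
\[
 \Yk/\langle e_\beta(r)^p\mid\beta\in\Delta^+,\ r\in\NN\rangle\ \xrightarrow{\ \sim\ }\ \bar y^>_p\ \xrightarrow{\ \sim\ }\ \tilde W_p .
\]
\item For every $N=p^n$, the isomorphism $\Y\otimes\kk\cong W_\kk$ restricts to $\bar y^>_N\cong\tilde W_N$. The $\E_h$ with $h$ $N$-restricted form a basis of this algebra.
\item Omitting the $N$-wheel condition for any one positive root gives a strictly larger space.
\item If $p>\ell+1$, then $\Yk=Y^>(\kk)$ and $W_\kk=W(\kk)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:naive}
Part (4) can fail for $p=\ell+1$. Take type $A_3$ with $p=2$, or type $C_3$ with $p=3$ and $\alpha_3$ long. The nonzero function $F_0=\Psi_\kk(z_{\alpha_1+\alpha_2}e_{2,0}^{p-1})$ satisfies the $p$-wheel condition for $\alpha_2$. Since $1-c_{23}=p$, the function $F=F_0/\prod_a(x_{2,a}-x_{3,1})$ satisfies all conditions \eqref{eq:wheel}, as well as that $p$-wheel condition. But $\|F\|\leq1$, and $\alpha_1+p\alpha_2+\alpha_3$ is not a root. The $\bar\E_h$ are independent modulo $p$ by Lemma \ref{lem:gram}, so $F\notin W_\kk$.
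\end{Remark}

\subsection{Simply laced types}
Here the recursion \eqref{eq:recursion} can be replaced by a single substitution, the rational version of the one in \cite{NT24}. Orient the Dynkin diagram, and take $b_{ij}=0$, $b_{ji}=-1$ for each arrow $i\to j$.

\begin{Corollary}\label{cor:ADE}
Let $\fg$ be of type $A$, $D$ or $E$, let $p$ be any prime, and let $F\in W_\kk$ have numerator $f$. For $\beta\in\Delta^+$, let $f_\beta$ be obtained from $f$ by setting $\nu_{\beta,i}$ variables of each color $i$ equal to $w_a$, for $a=1,\dots,N$, whenever there are enough variables. Put $k_\beta=\sum_i\nu_{\beta,i}^2-1$. Then
\[
 f_\beta\Big/\prod_{a<b}\big((w_a-w_b)^2-1\big)^{k_\beta}
\]
is a polynomial, and $F\in\bar y^>_N$ if and only if it vanishes at $w_a=w+a$ for every $\beta$.
\end{Corollary}
\begin{proof}
We first observe that a different generic function $\vartheta_\beta$ may be used for each root in \eqref{eq:Nwheel}. Suppose that $F$ satisfies the resulting conditions. We show by induction on $|\beta|$ that it satisfies the condition for $\beta$ for every $\vartheta$. Expand $f$ in the variables outside a group of weight $N\beta$. The coefficients are numerators of elements of $W_\kk$ of weight $N\beta$. By the hypothesis and by induction, these elements satisfy all conditions for $\vartheta_\beta$. So they lie in $\bar y^>_N$, which does not depend on $\vartheta$.

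Fix $\beta$, and let $\operatorname{ev}\colon\W_\beta\to R[w]$ set all variables of the numerator equal to $w$. Let
\[
 \chi(\delta,\delta')=\sum_i\nu_{\delta,i}\nu_{\delta',i}-\sum_{i\to j}\nu_{\delta,i}\nu_{\delta',j}
\]
be the Euler form. Suppose that $\beta=\delta+\delta'$ with $\delta,\delta'\neq0$. Counting degrees in \eqref{eq:product} shows that numerators of elements of $\W_\delta\star\W_{\delta'}$ vanish at $(w,\dots,w)$ to order at least $-\chi(\delta,\delta')$. So $\operatorname{ev}$ kills them unless $\chi(\delta,\delta')\geq0$.

We have $\chi(\delta,\delta')+\chi(\delta',\delta)=1-\frac12(\delta,\delta)-\frac12(\delta',\delta')<0$. Hence $\chi(\delta,\delta')\geq0$ implies $\vartheta_0(\delta)>0$, where $\vartheta_0=\chi(\cdot,\beta)-\chi(\beta,\cdot)$ is Schofield's stability function \cite{Sch92}. As $\vartheta_0(\beta)=0$, the map $\operatorname{ev}$ kills $J_\beta$ for any generic $\vartheta_\beta$ close to $\vartheta_0$.

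By Lemma \ref{lem:J}, the image of $\operatorname{ev}$ is contained in the ideal generated by the constant $\operatorname{ev}(z_\beta)$. The product of the $e_{i,0}^{(\nu_{\beta,i})}$, with heads of arrows placed before tails, is sent to $\pm1$. So $\operatorname{ev}$ is a unit multiple of a specialization map with all $\kappa_{i,a}=0$.

Since $\sum_{i\to j}\nu_{\beta,i}\nu_{\beta,j}=k_\beta$, we find $G_\beta(v)=(1-v^{-2})^{k_\beta}$. The denominators of $F$ that link two of the $N$ groups specialize to $\pm\prod_{a<b}(w_a-w_b)^{2k_\beta}$. Thus $\xi_\beta$ is given, up to a unit, by the displayed quotient, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The remaining primes}\label{subsec:small}
Now let $p\leq\ell$. The definitions of $\Yk$, $W_\kk$ and $\Psi_\kk$ still make sense. We take $b_{ij}\in\{0,(\alpha_i,\alpha_j)\}$ for $i\neq j$. Let $\fg_{\mathrm s}$ be the Lie algebra of type $A$ attached to the short simple roots.

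\begin{Theorem}\label{thm:small}
{\rm(1)} Let $p=\ell$. The image of $\Psi_\kk$ is spanned by the functions $F\prod_{\alpha_i\text{ long}}f_i$, where $F\in\tilde W_p(\fg_{\mathrm s})$ and $f_i$ is a symmetric polynomial in the variables of color $i$. If $f_i$ has at least $p$ variables, it must vanish at $x_{i,1}=\dots=x_{i,p}$. The kernel is generated by
\[
 e_\beta(r)^p\quad(\beta\in\Delta^+(\fg_{\mathrm s})),\qquad e_{i,r}^p,\quad[e_{i,r},e_{j,s}]\quad(\alpha_i\text{ long},\ j\in I).
\]
{\rm(2)} Let $\fg$ be of type $G_2$ and $p=2$. The image of $\Psi_\kk$ is the algebra $\tilde W_2$ of type $A_2$. The kernel is generated by $e_{1,r}^2$, $e_{2,r}^2$ and $[e_{1,r},e_{2,0}]^2$ for $r\in\NN$.
\end{Theorem}
\begin{proof}
(1) Over $\kk$ we have $\zeta_{ij}=1$ as soon as $\alpha_i$ or $\alpha_j$ is long. So the image is the tensor product of the image for $\fg_{\mathrm s}$, given by Theorem \ref{thm:main}, with one commutative algebra $T_i$ for each long simple root.

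In $T_i$, the monomial $\prod_re_{i,r}^{m_r}$ is $\prod_rm_r!$ times a monomial symmetric polynomial. Hence $T_i\cong\kk[e_{i,r}]/(e_{i,r}^p)$. Its elements are full symmetrizations, so they vanish when $p$ variables coincide. Lemma \ref{lem:rankone}(2) gives the converse.

The listed elements therefore lie in the kernel. The quotient by them is a quotient of $\bar y^>_p(\fg_{\mathrm s})\otimes\bigotimes_iT_i$, and this algebra maps isomorphically onto the image.

(2) Modulo $2$ the functions $\zeta_{ij}$ are those of type $A_2$. By Theorem \ref{thm:main} for $A_2$, the image is as stated and the listed squares lie in the kernel.

Consider the quotient by these squares, with its loop filtration. In its associated graded algebra, the symbols $\bar e_{i,r}$ of one color commute by \eqref{eq:samecolor}. By \eqref{eq:rel1}, $[\bar e_{1,r},\bar e_{2,s}]$ depends only on $r+s$. For $i\neq j$ it follows that
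\[
 [\bar e_{i,r},[\bar e_{i,r'},\bar e_{j,s}]]=[\bar e_{i,0}^{\,2},\bar e_{j,r+r'+s}]=0 .
\]
So the quotient is spanned by the square-free ordered monomials in the $e_{1,r}$, $[e_{1,r},e_{2,0}]$ and $e_{2,r}$. Their images are linearly independent by Proposition \ref{prop:kernel} for $A_2$.
\end{proof}

\end{document}
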